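\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tconv}{tconv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tbvol}{tbvol}
\DeclareMathOperator{\qtvol}{qtvol}
\DeclareMathOperator{\tm}{tm}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\TN}{\mathbb{TN}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TL}{\mathfrak{L}}
\newcommand{\one}{\mathbf{1}}
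\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\begin{document}

\title{Tropical Ehrhart Theory from Fractional Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14T05, 52C07, 52A38}

\begin{abstract}
We give a short proof of the tropical Ehrhart theorem of Loho \& Schymura that uses neither polyhedral subdivisions nor classical Ehrhart theory.
We also obtain elementary proofs of their formula for the coefficients and of their bound on tropical volumes by tropical minors.
For vertices with infinite coordinates the theorem can fail at small dilation factors, and we prove a corrected statement.
\end{abstract}

\maketitle

\section{Introduction}

Over the $(\max,+)$-semiring, dilating a set $P$ by $k$ means translating it to $k \odot P = P + k\one$.
A lattice that detects this operation has to become denser along the all-one vector~$\one$.
Loho \& Schymura~\cite{LS} proposed the \emph{tropical $b$-lattice} $\Gamma_b^d = (\log_b \Z_{\geq 0})^d$, for an integer $b \geq 2$, and studied the function
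\[
\TL_P^b(k) = \#\big((k \odot P) \cap \Gamma_b^d\big), \qquad k \in \Z_{\geq 0}.
\]
Their main theorem~\cite[Thm.~3.6]{LS} states that this is a polynomial in~$b^k$ for every tropical lattice polytope~$P$, and its precise version~\cite[Thm.~3.14]{LS} gives the coefficients.
The growth of the top coefficient in~$b$ is their \emph{tropical barycentric volume}, which later appeared in the analysis of the entropic barrier~\cite{AAGH}.
They bound it, together with its lower-dimensional variants, by tropical minors~\cite[Thms.~4.13 and~5.12]{LS}.

The proofs in~\cite{LS} are the only ones we know of.
Polynomiality is derived there from the covector decomposition of Develin \& Sturmfels~\cite{DS}, the inequality description of its cells, and Ehrhart's theorem for complexes of lattice polytopes.
The coefficient formula further uses the triangulations of Lam \& Postnikov~\cite{LP} and Ehrhart--Macdonald reciprocity.
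The bound by minors rests on a tropical Cauchy--Binet formula and two lemmas on sign-generic matrices.

We argue directly from the equations $x_p = \max_j (\lambda_j + M_{pj})$ that describe the points of $P = \tconv(M)$.
There are three observations:
\begin{enumerate}[i)]
\item For integral $M$, the equations are preserved by every increasing map that commutes with integer translations. So it is only the \emph{order} of the fractional parts of~$x$, along with the integer parts, that decides whether $x \in P$ (Lemma~\ref{lem:order}).
\item Cut the range of the fractional parts into $(b-1)b^k$ suitable intervals. Then the number of lattice points that occupy a given set of intervals besides the first depends only on the size of this set.
\item At a generic point of an $i$-dimensional part of $P$, some $i$ of the maxima are attained in distinct columns of~$M$.
\end{enumerate}
The first two observations prove the main theorem, in the form
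\[
\TL_P^b(k) = \sum_{r=0}^{\dim P} n_r \binom{(b-1)b^k - 1}{r} \qquad\text{with } n_r \in \Z_{\geq 0}.
\]
The whole argument consists of the proofs of Lemma~\ref{lem:order} and Theorem~\ref{thm:poly}.
The coefficient formula follows in Section~\ref{sec:coeff} from a binomial identity.
The third observation alone proves the bound by minors, with no integrality assumption (Theorem~\ref{thm:minors}).

One correction is necessary.
The definitions in~\cite{LS} allow vertices with coordinates~$-\infty$, and in that generality the main theorem is false as stated (Example~\ref{ex:infinite}).
In Proposition~\ref{prop:infinite} we prove it for all $k$ from a threshold on, and the threshold is~$0$ whenever the argument of~\cite{LS} applies.
This repair follows the route of~\cite{LS}, and we claim no simplification for it.

Our tools have precedents.
The conclusion of Lemma~\ref{lem:order} is known, see Joswig, Sturmfels \& Yu~\cite[\S\,3]{JSY}, and the maps in its proof are the `timed automorphisms' of automata theory~\cite{FHL,CLP}.
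The second observation combines the change of variables of~\cite[Lem.~3.11]{LS} with the classical proof of polynomiality for chromatic and order polynomials (cf.~\cite[Ch.~3]{Stanley}).
Non-negativity in the above binomial basis is known for ordinary Ehrhart polynomials by work of Breuer~\cite{Breuer}.
The third observation is familiar from the relation between dimension and tropical rank~\cite{DS,DSS}.
None of these results is used in our proofs.

\section{Tropical polytopes and order types}

In this section, we fix the notation and prove the one structural fact that is needed for counting.

\subsection{Tropical lattice polytopes}

Let $\TT = \R \cup \{-\infty\}$ and $\TN = \Z_{\geq 0} \cup \{-\infty\}$, and write $[d] = \{1,\ldots,d\}$.
For $M \in \TT^{d \times m}$, the \emph{tropical polytope} $P = \tconv(M)$ consists of the points $x \in \TT^d$ for which there is $\lambda \in \TT^m$ with
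\begin{equation}\label{eq:tconv}
\max_{j} \lambda_j = 0 \qquad\text{and}\qquad x_p = \max_{j}\, (\lambda_j + M_{pj}) \quad\text{for all } p \in [d].
\end{equation}
It is a \emph{tropical lattice polytope} if $M \in \TN^{d \times m}$.
If $M \in \Z_{\geq 0}^{d \times m}$, then~\eqref{eq:tconv} shows that $P$ is a bounded subset of $\R_{\geq 0}^d$.
Throughout, $b \geq 2$ is an integer.
The map $\exp_b \colon \xi \mapsto b^\xi$, with $b^{-\infty} = 0$, the integer part $\fl{\xi}$ and the fractional part $\{\xi\}$ are applied to vectors coordinatewise.

\subsection{Order types and alcoved simplices}

\begin{definition}[Order type]
Two vectors $u,u' \in \R_{\geq 0}^d$ have the same \emph{order type} if, with $u_0 = u'_0 = 0$, we have $u_p \leq u_q \Leftrightarrow u'_p \leq u'_q$ for all $p,q \in \{0,\ldots,d\}$.
Two points $x,x' \in \R^d$ are \emph{equivalent} if $\fl{x} = \fl{x'}$ and the vectors $\{x\}$ and $\{x'\}$ have the same order type.
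\end{definition}

\begin{lemma}\label{lem:order}
Let $P = \tconv(M)$ with $M \in \TN^{d \times m}$, and let $x,x' \in \R^d$ be equivalent.
If $x \in P$, then $x' \in P$.
\end{lemma}

\begin{proof}
Linear interpolation gives an increasing bijection $\varphi$ of $[0,1]$ with $\varphi(\{x_p\}) = \{x'_p\}$ for all~$p$.
Extend it to an increasing bijection of~$\TT$ by $\varphi(\xi + n) = \varphi(\xi) + n$, for $n \in \Z \cup \{-\infty\}$.
Applying $\varphi$ to~\eqref{eq:tconv} gives
\[
\max_j \varphi(\lambda_j) = 0 \qquad\text{and}\qquad x'_p = \max_j\, (\varphi(\lambda_j) + M_{pj}). \qedhere
\]
\end{proof}

Writing $e_B = \sum_{p \in B} e_p$, the equivalence classes are the sets
\begin{equation}\label{eq:class}
F = \{ a + y_1 e_{B_1} + \ldots + y_r e_{B_r} : 0 < y_1 < \ldots < y_r < 1 \},
\end{equation}
where $a = a(F) \in \Z^d$ and $B_1,\ldots,B_r \subseteq [d]$ are disjoint and non-empty.
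These are the relatively open \emph{alcoved simplices} of~\cite{LS}, and $r = \dim F$ is the number of distinct non-zero fractional parts of a point of~$F$.
We denote by $\T_P$ the set of classes contained in~$P$.

\section{Tropical Ehrhart polynomials from order types}

\subsection{Lattice point counting by relabeling}

We can now prove the main theorem.

\begin{theorem}[Tropical Ehrhart polynomial]\label{thm:poly}
Let $P = \tconv(M)$ with $M \in \Z_{\geq 0}^{d \times m}$.
There are integers $n_0,\ldots,n_d \geq 0$, depending only on $P$ and~$b$, such that
\begin{equation}\label{eq:main}
\TL_P^b(k) = \sum_{r=0}^{d} n_r \binom{(b-1)b^k - 1}{r} \qquad\text{for all } k \in \Z_{\geq 0}.
\end{equation}
This is a polynomial in $b^k$ of degree $\dim P$.
\end{theorem}

\begin{proof}
Call a pair $(a,u) \in \Z_{\geq 0}^d \times \R_{\geq 0}^d$ \emph{admissible} if
\begin{enumerate}[(A)]
\item $b^{a_p} u_p \in \Z$ for all $p \in [d]$, and
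\item some point of $P$ has integer part~$a$ and a fractional part of the same order type as~$u$.
\end{enumerate}
This notion does not involve~$k$.

Put $t = (b-1)b^k$ and encode $x \in \R_{\geq 0}^d$ by $a = \fl{x}$ and $u_p = b^{k + \{x_p\}} - b^k$.
This is a bijection onto $\Z_{\geq 0}^d \times [0,t)^d$.
Since $b^{k+x_p} = b^{a_p}u_p + b^{a_p+k}$, condition~(A) says that $k \odot x \in \Gamma_b^d$.
Since $u$ has the order type of~$\{x\}$, condition~(B) says that $x \in P$, by Lemma~\ref{lem:order}.
Thus, $\TL_P^b(k)$ counts the admissible pairs for which the set
\[
J(u) = \{\fl{u_1},\ldots,\fl{u_d}\} \setminus \{0\}
\]
is contained in $[t-1]$.

Let $J$ be a set of $r$ positive integers.
If $J(u) = J$, relabel the integer parts of~$u$ by the increasing bijection $J \cup \{0\} \to [r] \cup \{0\}$ and keep its fractional parts.
This is a bijection onto the vectors $u'$ with $J(u') = [r]$.
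It changes each coordinate by an integer and preserves the order type, so it affects neither~(A) nor~(B).
Hence, the number of admissible pairs with $J(u) = J$ depends only on~$r$, and we call it~$n_r$.
It is finite as $P$ is bounded, and it vanishes for $r > d$.
Summing over $J \subseteq [t-1]$ gives~\eqref{eq:main}.

If $n_r > 0$, then some point of $P$ has at least $r$ distinct non-zero fractional parts, so $r \leq \dim P$.
Conversely, a class $F \in \T_P$ as in~\eqref{eq:class} yields the admissible pair $(a, e_{B_1} + 2e_{B_2} + \ldots + re_{B_r})$, so $n_{\dim P} > 0$.
\end{proof}

We write $\TL_P^b(k) = \sum_{i=0}^d c_i^b(P)\,(b^k)^i$.
The numbers $c_i^b(P)$ are the \emph{tropical Ehrhart coefficients} of~$P$.

\subsection{The signed formula for the coefficients}\label{sec:coeff}

Expanding~\eqref{eq:main} already determines the coefficients.
To obtain them in the form given in~\cite{LS}, we compare strict and weak inequalities.
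The next lemma is the textbook parallelepiped argument for a simplex (cf.~\cite[Ch.~3 and~4]{BR}).

\begin{lemma}\label{lem:sign}
Let $\Lambda \subseteq \R^{r+1}$ be a group that contains $\Z^{r+1}$ with finite index and whose elements have integral coordinate sums.
There is a polynomial~$E$ of degree at most $r$ such that, for every integer $t \geq 1$, the group $\Lambda$ contains exactly $E(t)$ positive vectors and exactly $(-1)^r E(-t)$ non-negative vectors with coordinate sum~$t$.
\end{lemma}

\begin{proof}
Let $f$ range over the finite set $\Lambda \cap (0,1]^{r+1}$, and let $|f| \in [r+1]$ be its coordinate sum.
Then $\one - f$ ranges over $\Lambda \cap [0,1)^{r+1}$.
So the positive vectors of~$\Lambda$ are uniquely of the form $f + \nu$, and the non-negative ones are uniquely of the form $\one - f + \nu$, with $\nu \in \Z_{\geq 0}^{r+1}$.
For every integer $s \geq -r$, the number of such $\nu$ with sum~$s$ is the value of the polynomial $\binom{s+r}{r}$.
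The two counts are therefore
\[
E(t) := \sum_f \binom{t - |f| + r}{r} \qquad\text{and}\qquad \sum_f \binom{t + |f| - 1}{r} = (-1)^r E(-t). \qedhere
\]
\end{proof}

Let $D_b^a = \diag(b^{a_1},\ldots,b^{a_d})$.
For an ordinary lattice simplex~$S$, let $c_i(S)$ be the coefficient of $t^i$ in $\#(tS \cap \Z^d)$.

\begin{theorem}\label{thm:coeff}
Let $P = \tconv(M)$ with $M \in \Z_{\geq 0}^{d \times m}$. Then
\[
c_i^b(P) = \sum_{\substack{F \in \T_P \\ \dim F \geq i}} (-1)^{\dim F - i}\, (b-1)^i\, c_i\Big(D_b^{a(F)}\big(\overline{F} - a(F)\big)\Big).
\]
\end{theorem}

\begin{proof}
Fix $F \in \T_P$ as in~\eqref{eq:class}, and put $S = D_b^a(\overline{F} - a)$.
For $g = (g_0,\ldots,g_r)$, let $u(g) = \sum_{l=1}^r (g_0 + \ldots + g_{l-1})\, e_{B_l}$.
Let $\Lambda$ consist of all $g \in \R^{r+1}$ with integral sum and $D_b^a u(g) \in \Z^d$.
This group contains $\Z^{r+1}$, with finite index because its elements are rational with bounded denominators.

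The non-negative $g \in \Lambda$ with sum~$t$ correspond to the points $D_b^a u(g)$ of $tS \cap \Z^d$.
For $t = (b-1)b^k$, the positive ones correspond to the admissible pairs $(a,u(g))$ that encode points of~$F$.
By Lemma~\ref{lem:sign}, the class $F$ thus contributes $\sum_{i=0}^r (-1)^{r-i} c_i(S)\, (b-1)^i (b^k)^i$ to $\TL_P^b(k)$.
Now sum over~$F$.
\end{proof}

This is~\cite[Thm.~3.14]{LS}.
The notation used there allows a base point $a \in \Z_{\geq 0}^d$ that is smaller than $a(F)$ in coordinates that are constant on~$F$, which only translates $S$ by an integer vector.

\subsection{Vertices with infinite coordinates}

A row of $M$ that is identically $-\infty$ can be deleted.
If a row contains both $-\infty$ and a finite entry, then $P$ has points with arbitrarily negative finite coordinates.
The formula of Theorem~\ref{thm:coeff} is then undefined, and polynomiality itself may fail.

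\begin{example}\label{ex:infinite}
Let $b = 2$ and $M = \begin{pmatrix} -\infty & 0 & 0 \\ 0 & 0 & 1 \end{pmatrix}$.
By~\eqref{eq:tconv},
\[
\exp_2(P) = \{ z \in \R^2 : 0 \leq z_1 \leq 1,\ 1 \leq z_2 \leq \max(1,2z_1) \}.
\]
With $s = 2^k$ we get $\TL_P^2(k) = \sum_{n=0}^{s} \big(1 + \max(0,2n-s)\big)$.
For all $k \geq 1$ this equals $\frac14 s^2 + \frac32 s + 1$.
At $s = 1$ this polynomial takes the value $\frac{11}{4}$, whereas $\TL_P^2(0) = 3$.
\end{example}

The proof in~\cite{LS} assumes that $\exp_b$ maps the \emph{pseudovertices} of~$P$, that is, the vertices of its covector decomposition, to integer points.
In the example, this fails for the pseudovertex $(-1,0)$.
The assumption is the case $\kappa = 0$ of the following statement.

\begin{proposition}\label{prop:infinite}
Let $P = \tconv(M)$ with $M \in \TN^{d \times m}$.
There is a least integer $\kappa \geq 0$ such that $\kappa \odot w \in \TN^d$ for all pseudovertices~$w$, and $\TL_P^b(k)$ agrees with a polynomial in $b^k$ for all $k \geq \kappa$.
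\end{proposition}

\begin{proof}
We first recall the covector decomposition~\cite{DS} of $Q = \exp_b(P)$.
Put $v_{pj} = b^{M_{pj}}$ and $v_{0j} = z_0 = 1$, let $p,q$ range over $\{0,\ldots,d\}$, and consider the sectors
\[
S_{pj} = \{ z \in \R_{\geq 0}^d : z_p v_{qj} \leq z_q v_{pj} \text{ for all } q \}.
\]
By~\eqref{eq:tconv}, we have $z \in Q$ if and only if $z_p = \max_j \mu_j v_{pj}$ for some $\mu \in \R_{\geq 0}^m$ and all~$p$.
It suffices to test the largest candidate $\mu_j = \min\{z_q / v_{qj} : v_{qj} > 0\}$, for which $z_p = \mu_j v_{pj}$ means $z \in S_{pj}$.
Hence, $Q = \bigcap_p \bigcup_j S_{pj}$.
The \emph{cells} are the intersections of families of sectors that contain at least one $S_{pj}$ for each~$p$.
They are polytopes, their union is~$Q$, and they are closed under intersection.
Their vertices are the images of the pseudovertices.

At a vertex $z$ of a cell, each non-zero coordinate is linked to $z_0$ by a chain of equalities $z_p v_{qj} = z_q v_{pj} \neq 0$.
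Otherwise, we could multiply all unlinked coordinates by $1 \pm \varepsilon$ and stay in the cell.
So the non-zero coordinates of~$z$ are integral powers of~$b$, and $\kappa$ exists.

Triangulate each cell without new vertices.
By inclusion--exclusion, the indicator function of $b^\kappa Q$ is an integer combination of indicator functions of relatively open lattice simplices.
For such a simplex, with vertices $w_0,\ldots,w_r$, apply Lemma~\ref{lem:sign} to
\[
\Lambda = \Big\{ g \in \R^{r+1} : \sum_l g_l\, (w_l,1) \in \Z^{d+1} \Big\}.
\]
The index is finite, as the vectors $(w_l,1)$ are linearly independent, and $E(t)$ counts the integer points in the $t$-th dilate of the simplex.
Taking $t = b^{k-\kappa}$ proves the claim, because $\TL_P^b(k) = \#(b^k Q \cap \Z^d)$.
\end{proof}

\section{Tropical volume and tropical minors}

We now turn to the metric results of~\cite{LS}.
We give $\TT^d$ the topology of $\R_{\geq 0}^d$ via $\exp_b$.
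By a \emph{convex set} in $\TT^d$ we mean a set on which some coordinates are identically $-\infty$ and whose other coordinates form an ordinary convex set of real vectors.

\begin{definition}[Tropical barycentric volumes, \cite{LS}]
For $i \in [d]$, the \emph{$i$-trunk} $\Tr_i(P)$ is the closure of the union of all convex subsets of~$P$ of dimension at least~$i$.
With $\max \emptyset = -\infty$, let
\[
\tbvol_i^-(P) = \max_{x \in \Tr_i(P)} \ \min_{I \in \binom{[d]}{i}} \ \sum_{p \in I} x_p \qquad\text{and}\qquad \tbvol(P) = \tbvol_d^-(P).
\]
\end{definition}

In~\cite{LS}, the $i$-trunk is the union of the closed covector cells of dimension at least~$i$.
This is the same set, because finitely many cells of smaller dimension are nowhere dense in a convex set of dimension at least~$i$.

\subsection{The top coefficient}

The link between lattice points and volume can be read off from Theorem~\ref{thm:poly}.

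\begin{corollary}\label{cor:volume}
Let $P = \tconv(M)$ with $M \in \Z_{\geq 0}^{d \times m}$. Then
\[
c_d^b(P) = \frac{(b-1)^d}{d!} \sum_{\substack{F \in \T_P \\ \dim F = d}} b^{\one^\intercal a(F)} \qquad\text{and}\qquad \lim_{b \to \infty} \log_b c_d^b(P) = \tbvol(P).
\]
\end{corollary}

\begin{proof}
By~\eqref{eq:main}, we have $c_d^b(P) = (b-1)^d n_d / d!$.
In a pair $(a,u)$ counted by~$n_d$, the integer parts of~$u$ form a permutation of~$[d]$.
By~(B), choosing $a$ and this permutation means choosing a $d$-dimensional $F \in \T_P$.
By~(A), there remain $b^{a_p}$ choices for each~$\{u_p\}$.
This proves the first formula.
The closures of these classes $F$ make up $\Tr_d(P)$, and the largest coordinate sum on $\overline{F}$ is $\one^\intercal a(F) + d$, which proves the second.
\end{proof}

\begin{remark}
Both formulae persist for the polynomial of Proposition~\ref{prop:infinite}.
Its coefficient $c_d^b(P)$ is the Euclidean volume of $\exp_b(P)$, and a $d$-dimensional class has the image $D_b^a(\one + (b-1)(F - a))$, of volume $(b-1)^d b^{\one^\intercal a}/d!$.
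So Lemma~\ref{lem:order} gives the first formula as a convergent series.
If it is non-empty, its ratio to its largest term is at least~$1$ and non-increasing in~$b$, which gives the second.
\end{remark}

\subsection{The bound by tropical minors}

The \emph{maximal tropical $i$-minor} of $M \in \TT^{d \times m}$ is
\[
\tm_i(M) = \max\Big\{ \sum_{p \in I} M_{p\sigma(p)} : I \in \tbinom{[d]}{i},\ \sigma \colon I \to [m] \text{ injective} \Big\}.
\]
For $M \in \TN^{d \times m}$, the following is~\cite[Thm.~5.12]{LS}.

\begin{theorem}\label{thm:minors}
Let $P = \tconv(M)$ with $M \in \TT^{d \times m}$, and let $i \in [d]$. Then
\[
\tbvol_i^-(P) \leq \tm_i(M).
\]
\end{theorem}

\begin{proof}
Let $C \subseteq P$ be convex of dimension at least~$i$.
Choose a set $I$ of $i$ coordinates such that $\aff(C)$ projects onto~$\R^I$.
None of the finitely many equations
\[
x_p - M_{pj} = x_q - M_{qj}, \qquad p \neq q \text{ in } I, \quad M_{pj}, M_{qj} \text{ finite},
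\]
holds identically on $\aff(C)$.
So the points that violate all of them are dense in~$C$.

Write such a point $x$ as in~\eqref{eq:tconv}, and for $p \in I$ choose a column $\sigma(p)$ with $x_p = \lambda_{\sigma(p)} + M_{p\sigma(p)}$.
Then $\sigma$ is injective, as $\sigma(p) = \sigma(q) = j$ gives $x_p - M_{pj} = \lambda_j = x_q - M_{qj}$.
Since all $\lambda_j \leq 0$, we obtain
\[
\min_{I' \in \binom{[d]}{i}} \sum_{p \in I'} x_p \ \leq\ \sum_{p \in I} x_p \ \leq\ \sum_{p \in I} M_{p\sigma(p)} \ \leq\ \tm_i(M).
\]
The left hand side is continuous in~$x$, so the bound extends to~$C$ and then to $\Tr_i(P)$.
\end{proof}

Depersin, Gaubert \& Joswig~\cite[Thm.~13]{DGJ} showed that their upper dequantized volume is given by $\qtvol^+(M) = \tm_d(M)$.
The case $i = d$ is thus the inequality $\tbvol(P) \leq \qtvol^+(M)$ of~\cite[Thm.~4.13]{LS}.

By Corollary~\ref{cor:volume}, it also says that $\lim_{b \to \infty} \log_b |c_i^b(P)| \leq \tm_i(M)$ for $i = d$.
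Loho \& Schymura conjectured this for every $i \in [d]$, see~\cite[Conj.~5.14]{LS}.
We close by noting that it fails for an alcoved tetrahedron.

\begin{example}
The columns of
\[
M = \begin{pmatrix} 1 & 2 & 2 & 2 \\ 1 & 1 & 2 & 2 \\ 0 & 0 & 0 & 1 \end{pmatrix}
\]
span $P = \{ x \in \R^3 : 0 \leq x_3 \leq x_2 - 1 \leq x_1 - 1 \leq 1 \}$.
So $\TL_P^b(k)$ counts the $z \in \Z^3$ with $b^k \leq z_3 \leq z_2/b \leq z_1/b \leq b^{k+1}$.
With $t = (b-1)b^k$ and $n = b^{k+1} - z_3$, we get
\[
\TL_P^b(k) = \sum_{n=0}^{t} \binom{bn+2}{2}, \qquad\text{hence}\qquad c_1^b(P) = (b-1)\Big(\frac{b^2}{12} + \frac{3b}{4} + 1\Big).
\]
This has degree $3$ in~$b$, whereas $\tm_1(M) = 2$.
\end{example}

\end{document}
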